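\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\bc{\mathbf{c}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}

\title{A recursion for the regularity of generic subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conca and Tsakiris showed that $\reg(X)\le n-\lfloor n/(2d-1)\rfloor$ when $X\subset\PP^d$ is a union of $n$ generic linear spaces of codimensions $c_i\ge2$. We give a short proof, consisting of two exact sequences and one induction. It allows the numerator $n$ to be replaced by $\sum_i(c_i-1)$.
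\end{abstract}

\section{Introduction}

The Castelnuovo-Mumford regularity of a projective scheme \cite{Mum66} bounds the degrees of its equations and of all their syzygies. It is hard to compute even for a union $X$ of $n$ generic linear spaces in $\PP^d_k$, where $k$ is an infinite field. The Hilbert function of $X$ is known for lines, by Hartshorne \& Hirschowitz \cite{HH82}, and in degrees at least $n$, by Derksen \cite{Der07}, but no general formula is available in lower degrees.

Derksen \& Sidman \cite{DS02} bounded the regularity of any union of $n$ linear spaces by $n$. For generic spaces of codimension at least $2$, Conca \& Tsakiris \cite[Theorem 1]{CT26} lowered the bound to $n-\lfloor n/(2d-1)\rfloor$. They first settle the case of $2d-1$ spaces of codimension $2$, using the results of \cite{Der07,DS02}, a degeneration, and several Hilbert function computations. They then reach higher codimensions by a local cohomology argument, and larger $n$ by Caviglia's bound for tensor products \cite{Cav07}.

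More recently, Hong, Huang \& Tsakiris \cite{HHT26a,HHT26b} showed that, for fixed $d$ and pure codimension $c$, the regularity has order $n^{1/c}$. This is much better for large $n$. However, the bound of \cite{HHT26b} relies on results of \cite{CT26}, and it does not imply the inequality above, for instance when $c=2$, $n=2d-1$ and $d\ge3$.

We give a direct proof of the Conca--Tsakiris theorem, in a stronger form:

\begin{theorem}\label{thm:main}
Let $X\subset\PP^d_k$ be the reduced union of $n$ generic linear spaces of codimensions $c_1,\dots,c_n\in\{1,\dots,d\}$. Then
$$\reg(X)\le n-\left\lfloor\frac{(c_1-1)+\dots+(c_n-1)}{2d-1}\right\rfloor.$$
In particular, if all $c_i\ge2$, then $\reg(X)\le n-\lfloor n/(2d-1)\rfloor$.
\end{theorem}

Write $\rho_d(c_1,\dots,c_n)$ for the regularity of the ideal sheaf of such a union, where we now also allow $c_i>d$, meaning that the $i$-th space is empty. Theorem \ref{thm:main} is a numerical consequence of the following recursion:

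\begin{theorem}\label{thm:recursion}
For $2\le a,b\le d$ and any finite, possibly empty, sequence $\bc$ of positive integers,
$$\rho_d(a,b,\bc)\le\max\big\{\rho_d(a+b-1,\bc)+1,\ \rho_{d-1}(a-1,b-1,\bc)\big\}.$$
\end{theorem}

\noindent The sum $\sum_i(c_i-1)$ is unchanged in the first term on the right. In the second it drops by $2$, and so does $2d-1$. This is why one induction handles all $n$ and all codimensions.

To prove Theorem \ref{thm:recursion} we move two of the spaces into a hyperplane and take the residual and the trace. This is the method of \cite{HH82}, developed further in \cite{CCG10,AC21}. Our limit scheme is the \emph{sundial} of \cite{CT26} when one of the two spaces has codimension $2$; in that paper it serves to show that a linear system is empty. Degenerate products of linear ideals are used to bound regularity in \cite{HHT26b}, where many spaces move at once. The same specialization is also classical in Schubert's count of the lines meeting given linear spaces, where a space of codimension $c$ imposes $c-1$ conditions. What we add is the observation that, with two spaces of arbitrary codimensions, the method gives a closed recursion for the regularity itself, and that this recursion suffices. No Hilbert function is computed, and we use only textbook facts about coherent sheaves.

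Notation is fixed in \S\ref{section:conventions} and background is collected in \S\ref{section:preliminaries}. Theorem \ref{thm:recursion} is proved in \S\ref{section:recursion} and Theorem \ref{thm:main} in \S\ref{section:main}. A closing remark recovers the linear resolution found in \cite[Theorem 2]{CT26}.

\section{Conventions}\label{section:conventions}

Throughout, $d\ge1$ and $S=k[x_0,\dots,x_d]$. We write $[S]_1$ for the space of linear forms and $\cO$ for the structure sheaf of $\PP^d=\Proj S$. For a finite list $A$ of linear forms, $\langle A\rangle$ is its linear span and $(A)\subseteq\cO$ is the ideal \emph{sheaf} that it generates. Commas denote concatenation of lists, and an empty product of ideal sheaves is $\cO$. A list is \emph{linearly general} if any $d+1$ or fewer of its members are linearly independent.

A property holds for \emph{generic} linear forms if it holds on a non-empty Zariski open subset of the affine space of their coefficients. Generic linear spaces are those cut out by generic forms. Since $k$ is infinite, finitely many such open sets always have a common $k$-point.

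\section{Preliminaries}\label{section:preliminaries}

\subsection{Regularity}
A coherent sheaf $\cF$ on $\PP^d$ is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i\ge1$. It is then $(m+1)$-regular \cite[Lecture 14]{Mum66}, and $\reg(\cF)$ denotes the least such $m$. For a non-empty closed subscheme $X\subsetneq\PP^d$, the number $\reg(X)$ is the regularity of its ideal sheaf, or equivalently of its saturated ideal $I_X$.

We have $\reg(\cF(-1))=\reg(\cF)+1$ and $\reg(\cO)=0$, and a non-empty proper linear subspace has regularity $1$. A sheaf on a hyperplane keeps its regularity when viewed on $\PP^d$. By the long exact sequence in cohomology, an extension of two $m$-regular sheaves is $m$-regular.

\subsection{Subspace Arrangements}
The next lemma is the sheaf version of a result of Conca \& Herzog \cite[Proposition 3.4]{CH03}. We include its proof.

\begin{lemma}\label{lem:product}
Let $A_1,\dots,A_n$ be lists whose concatenation is linearly general. Then
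$$(A_1)\cap\dots\cap(A_n)=(A_1)\cdots(A_n).$$
Consequently, $(A_1)\cap\big((A_2)\cdots(A_n)\big)=(A_1)\cdots(A_n)$.
\end{lemma}
\begin{proof}
We compare stalks at a point $p\in\PP^d$. If some member of $A_i$ does not vanish at $p$, then $(A_i)_p=\cO_p$ and we may omit $A_i$. At most $d$ of the forms vanish at $p$, so these are linearly independent. After a change of coordinates, the remaining lists are therefore pairwise disjoint sets of variables. For the ideals of $S$ generated by such sets, the intersection and the product are both spanned by the monomials divisible by a variable from each set.
\end{proof}

Fix positive integers $c_1,\dots,c_n$, with $n\ge0$, and let $A_i$ range over the lists of $c_i$ linear forms. The products $(A_1)\cdots(A_n)$ are the ideal sheaves of the fibres of a closed subscheme of $\PP^d\times T$, where $T$ is the affine space of coefficients. By generic flatness \cite[Lecture 8]{Mum66}, this subscheme is flat over a non-empty open subset of $T$. There the ideal sheaves form a flat family, so the dimensions of the cohomology groups of their twists are upper semicontinuous \cite[Theorem III.12.8]{Har77}. Hence the regularity is constant on a non-empty open subset of $T$, and we define
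$$\rho_d(c_1,\dots,c_n)=\reg\big((A_1)\cdots(A_n)\big)\quad\text{for generic }A_1,\dots,A_n.$$
By Lemma \ref{lem:product}, the product is the ideal sheaf of the reduced union, so this agrees with the notation of the introduction.

The function $\rho_d$ is symmetric, and it is $0$ on the empty sequence. One non-zero linear form generates a sheaf isomorphic to $\cO(-1)$, while more than $d$ generic ones generate $\cO$. Thus
\begin{equation}\label{eq:delete}
\rho_d(1,\bc)=\rho_d(\bc)+1,\qquad \rho_d(a,\bc)=\rho_d(\bc)\ \text{ for }a>d.
\end{equation}

\section{Proof of Theorem \ref{thm:recursion}}\label{section:recursion}

\subsection{The Setup}
Take a linear form $x$, lists $A$ and $B$ of $a-1$ and $b-1$ linear forms, and lists $C_1,\dots,C_s$ whose lengths are the entries of $\bc$. Let $H$ be the hyperplane $x=0$. Put $\cC=(C_1)\cdots(C_s)$ and, for $\ell\in[S]_1$,
$$\cJ_\ell=(x,A)(\ell,B)\,\cC,\qquad \cR=(x,A,B)\,\cC,\qquad \cT=(A)(B)\,\cC.$$
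We choose the forms so that:
\begin{enumerate}[(i)]
\item the list $x,A,B,C_1,\dots,C_s$ is linearly general;
\item $\reg(\cJ_\ell)=\rho_d(a,b,\bc)$ for generic $\ell$;
\item $\reg(\cR)=\rho_d(a+b-1,\bc)$;
\item the image $\cT\cO_H$ of $\cT$ in $\cO_H$ has regularity $\rho_{d-1}(a-1,b-1,\bc)$.
\end{enumerate}
This is possible. Indeed, (i)--(iii) hold on a non-empty open set of choices; fix an $x$ occurring in one of them. Restriction maps $[S]_1$ onto the space of linear forms on $H\cong\PP^{d-1}$, so (iv) holds for a generic choice of the remaining forms.

\subsection{Residual and Trace}
We first treat the special value $\ell=x$.

\begin{lemma}\label{lem:castelnuovo}
There is an exact sequence
$$0\longrightarrow\cR(-1)\stackrel{x}{\longrightarrow}\cJ_x\longrightarrow\cT\cO_H\longrightarrow0.$$
\end{lemma}
\begin{proof}
Expanding the product gives $(x,A)(x,B)=(x)(x,A,B)+(A)(B)$, so that $\cJ_x=(x)\cR+\cT$. Hence the image of $\cJ_x$ in $\cO_H$ is $\cT\cO_H$. By (i) and Lemma \ref{lem:product} we have $(x)\cap\cT=(x)\cT$. Since $\cT\subseteq\cR$, the kernel of $\cJ_x\to\cO_H$ is
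$$(x)\cap\cJ_x=(x)\cR+\big((x)\cap\cT\big)=(x)\cR+(x)\cT=(x)\cR.\qedhere$$
\end{proof}

\subsection{Moving One Linear Form}
The passage from $x$ to a generic $\ell$ is a matter of linear algebra.

\begin{lemma}\label{lem:open}
For all $i$ and $\nu$, the set of $\ell\in[S]_1\setminus\langle B\rangle$ with $H^i(\cJ_\ell(\nu))=0$ is open.
\end{lemma}
\begin{proof}
Put $\cD=(x,A)\,\cC$ and $\cE=\cD/(B)\cD$, and let $L$ be the linear space defined by $B$. By (i) and Lemma \ref{lem:product} we have $(B)\cD=(B)\cap\cD$, so $\cE$ is a subsheaf of $\cO_L$. As $L$ is integral, multiplication by $\ell\notin\langle B\rangle$ is an injection $\cE(-1)\to\cE$. Consider the surjection
$$\varphi_\ell:\cD\oplus\cE(-1)\longrightarrow\cE,\qquad(f,g)\longmapsto\bar f-\ell g.$$
By the injectivity just noted, the first projection maps $\ker\varphi_\ell$ isomorphically onto $(\ell)\cD+(B)\cD=\cJ_\ell$. We obtain an exact sequence
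$$0\longrightarrow\cJ_\ell\longrightarrow\cD\oplus\cE(-1)\stackrel{\varphi_\ell}{\longrightarrow}\cE\longrightarrow0.$$
Therefore $H^i(\cJ_\ell(\nu))=0$ if and only if $H^{i-1}(\varphi_\ell(\nu))$ is surjective and $H^i(\varphi_\ell(\nu))$ is injective. These are maps between finite-dimensional vector spaces that do not depend on $\ell$, and their matrix entries are polynomials of degree at most $1$ in the coefficients of $\ell$. So both conditions are open.
\end{proof}

\subsection{Finishing the Proof of Theorem \ref{thm:recursion}}
Let $m$ be the right-hand side of the asserted inequality. By (iii), (iv) and Lemma \ref{lem:castelnuovo}, the sheaf $\cJ_x$ is $m$-regular. Moreover, $x\notin\langle B\rangle$ by (i), since $b\le d$. Applying Lemma \ref{lem:open} with $1\le i\le d$ and $\nu=m-i$, we see that $\cJ_\ell$ is $m$-regular for generic $\ell$. By (ii), $\rho_d(a,b,\bc)\le m$. \qed

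\section{Proof of Theorem \ref{thm:main}}\label{section:main}

For $\bc=(c_1,\dots,c_n)$, call $w=\sum_i(c_i-1)$ the \emph{weight} of $\bc$. Theorem \ref{thm:main} is the case $c_1,\dots,c_n\le d$ of the following:

\begin{lemma}\label{lem:induction}
If $1\le c_i\le2d$ for all $i$, then $\rho_d(\bc)\le n-t$, where $t=\lfloor w/(2d-1)\rfloor$.
\end{lemma}
\begin{proof}
We use induction on $n+d$. For $n=0$ both sides are $0$, so let $n\ge1$.

If some $c_i=1$, deleting it lowers both $\rho_d$ and $n$ by $1$ and preserves $t$, by \eqref{eq:delete}. If some $c_i>d$, deleting it preserves $\rho_d$, lowers $n$ by $1$, and lowers $t$ by at most $1$, because $c_i-1\le2d-1$. In either case the induction hypothesis gives the claim.

So assume $2\le c_i\le d$ for all $i$; in particular $d\ge2$. If $n=1$, then $\rho_d(\bc)=1$ and $t=0$. Otherwise write $\bc=(a,b,\bc')$. The sequence $(a+b-1,\bc')$ has $n-1$ entries, all at most $2d$, and weight $w$. By induction,
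$$\rho_d(a+b-1,\bc')+1\le n-t.$$
The sequence $(a-1,b-1,\bc')$ has $n$ positive entries, all at most $d\le2(d-1)$, and weight $w-2$. We have $w-2\ge t(2d-3)$: this is clear for $t=0$, and for $t\ge1$ we have $w-2\ge t(2d-1)-2t$. By induction,
$$\rho_{d-1}(a-1,b-1,\bc')\le n-t.$$
Theorem \ref{thm:recursion} now gives $\rho_d(\bc)\le n-t$.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{thm:main}, suppose that $w=2d-1$. Then $\reg(X)=n-1$ and $I_X$ has a linear resolution. When all $c_i=2$, this is \cite[Theorem 2]{CT26}.

Since $\reg(X)\le n-1$, it suffices to show that $I_X$ is zero in degrees below $n-1$. Let $\alpha_d(\bc)$ be the least $\nu$ for which the $\nu$-th twist of $(A_1)\cdots(A_n)$ has a non-zero section, for generic $A_i$. Like $\rho_d$, it is well defined and satisfies \eqref{eq:delete}. Choose the forms in \S\ref{section:recursion} so that (ii)--(iv) hold for $\alpha$ as well. Then Lemma \ref{lem:castelnuovo}, and Lemma \ref{lem:open} with $i=0$, give
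$$\alpha_d(a,b,\bc)\ge\min\big\{\alpha_d(a+b-1,\bc)+1,\ \alpha_{d-1}(a-1,b-1,\bc)\big\}.$$
The induction of Lemma \ref{lem:induction} now shows that $\alpha_d(\bc)\ge n-\lfloor w/d\rfloor$ whenever $w\le2d-1$. Only two steps change. Deleting an entry $c_i>d$ lowers $\lfloor w/d\rfloor$ by at least $1$. On passing to $\PP^{d-1}$, we have $w-2\le2(d-1)-1$ and $\lfloor(w-2)/(d-1)\rfloor\le\lfloor w/d\rfloor$. For $w=2d-1$ we get $\alpha_d(\bc)\ge n-1$, as required.
\end{remark}

\end{document}
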